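# Multi-point correlations and free independence of quantum hard rods

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study dynamic correlations of quantum hard rods beyond the two-point function. We express the correlator of any number of density operators, at arbitrary times and in any order, through a single determinant. We prove that the thermodynamic limit exists and is given by an exponentially convergent series of Fourier coefficients of a Fredholm determinant. We then analyze out-of-time-order correlators of every order. At any positive temperature and rod length, local observables separated by a long time become freely independent. This property is usually associated with quantum chaos, yet the model is integrable. For density waves we obtain a power-law bound with an explicit momentum-dependent exponent.

## I. Introduction

Interacting one-dimensional gases often have exactly known eigenstates, but rarely have exactly known dynamic correlations. Quantum hard rods are an exception. Their wavefunctions were found by Nagamiya [1], and their dynamic structure factor (DSF) was studied by Monte Carlo methods [2]. Kiedrzyński, Witkowska and Panfil [3] expressed the density form-factors through a Cauchy determinant and evaluated the spectral sum numerically. Gamayun and Panfil [4] performed that sum analytically and obtained the DSF from a Fredholm determinant. Its Euler-scale limit was extracted in Ref. [5].

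These results concern two-point functions. Nonlinear response and scrambling require higher correlators, including those that are out of time order (OTOCs). A strong form of scrambling is *asymptotic free independence* [6]: all alternating products of centered observables, taken at times $0$ and $t$, have vanishing expectation as $t\to\infty$. It has been proposed as a signature of chaos [7,8] and established in solvable ergodic circuits [9,10]. In free-fermion chains, operators that are local in the fermions do not scramble, whereas string operators show a slow decay of the OTOC [11].

In this work we extend the results of Refs. [3,4] from two operators to any number. We first perform all spectral sums on a finite ring. We then derive the thermodynamic limit, with control of convergence, for the ground state, thermal states and parity-symmetric generalized Gibbs ensembles. Finally, we prove that thermal hard rods become freely independent along every space-time ray, and we bound the decay of density OTOCs by an explicit power of time. We know of no earlier proof of asymptotic free independence for an integrable Hamiltonian with short-range interactions.

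## II. The Hamiltonian

With $\hbar=2m=1$, the Hamiltonian of $N$ rods of length $a>0$ is

$$H=\sum_j p_j^2+\sum_{i<j}V_{\rm hr}(r_i-r_j),\tag{1}$$

where $V_{\rm hr}(r)$ is infinite for $|r|\le a$ and zero otherwise. Order the centers as $r_1<\dots<r_N$. The coordinates $x_j=r_j-(j-\frac12)a$ map rods in a box of length $\ell+Na$ unitarily onto free fermions in the box $[0,\ell]$ [1]. The observables below do not depend on the statistics of the rods.

We work with the *void operator*

$$v(r)=1-\int_{r-a/2}^{r+a/2}\hat\rho(r')\,dr'.\tag{2}$$

It is the projection onto configurations in which no rod covers $r$. With $v_k=\int e^{ikr}v(r)\,dr$, the density is recovered from

$$\hat\rho_k=-\frac{k}{2\sin(ka/2)}\,v_k,\qquad k\notin\tfrac{2\pi}{a}\mathbb Z.\tag{3}$$

We call the excluded momenta *resonant*. They are the momenta at which Ref. [3] found Tonks–Girardeau-like form-factors.

Let $\mathcal N(x)$ count the fermions to the left of $x$. The point $r$ lies in the gap after the $m$-th rod exactly when $x_m<r-ma<x_{m+1}$. Therefore

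$$v(r)=\sum_{m\in\mathbb Z}\mathbb 1[\mathcal N(r-ma)=m].\tag{4}$$

We refer to $m$ as the *label*.

## III. Form-factors

Consider a ring of length $L=\ell+Na$. A Bethe state of momentum $P\in\frac{2\pi}{L}\mathbb Z$ consists of $N$ distinct rapidities, with sum $P$, taken from

$$Z_P=\{\lambda:\ e^{i\lambda\ell}=\pm e^{-iaP}\}.$$

The minus sign applies to an even number of bosons [3].

Translation invariance gives $\langle\boldsymbol\lambda|v(0)|\boldsymbol\lambda\rangle=\ell/L$. Hence, up to a phase, $v(0)|\boldsymbol\lambda\rangle$ is $\sqrt{\ell/L}$ times the normalized Slater determinant of plane waves on $[0,\ell]$. This gives

$$\langle\boldsymbol\mu|v(0)|\boldsymbol\lambda\rangle=\frac{\ell}{L}\det O(\mu_i,\lambda_j),\qquad O(\mu,\lambda)=\frac1\ell\int_0^\ell e^{i(\lambda-\mu)x}dx .\tag{5}$$

Together with Eq. (3), this is the Cauchy determinant of Ref. [3]. The matrix $O$ between two sets $Z_P$ and $Z_{P'}$ is unitary, because it is a change of orthonormal basis in $L^2(0,\ell)$.

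Now take $q$ operators with $\sum_jk_j=0$ and insert complete sets of states. The $j$-th intermediate state has momentum $P_j=P_{\boldsymbol\lambda}+k_{j+1}+\dots+k_q$. Any $N$ elements of $Z_{P_j}$ have their sum in $P_j+\frac{2\pi}{\ell}\mathbb Z$. As in Ref. [4], the momentum constraint can then be imposed by $\ell^{-1}\int_0^\ell ds_j\,e^{is_j(\sum\mu-P_j)}$. The Cauchy–Binet formula performs the remaining sums:

$$\langle\boldsymbol\lambda|v_{k_1}(t_1)\cdots v_{k_q}(t_q)|\boldsymbol\lambda\rangle=\ell\,e^{iE_{\boldsymbol\lambda}(t_1-t_q)}\!\int_{[0,\ell]^{q-1}}\!\!ds\;e^{-i\sum_js_jP_j}\det_{i,l\le N}\big(OT_1O\cdots T_{q-1}O\big)_{\lambda_i\lambda_l}.\tag{6}$$

Here $T_j$ is diagonal on $Z_{P_j}$, with entries $e^{is_j\mu+i(t_{j+1}-t_j)\mu^2}$. Equation (6) holds in every eigenstate.

## IV. Multi-point correlation functions

### A. Thermodynamic limit

We take the limit with hard walls. Fix $\ell$, and let $\varrho$ be the stationary state in which each fermion mode $p=\pi I/\ell$, $I\ge1$, is occupied independently with probability $n(p)$. We assume that $n$ is even and piecewise continuous, with $n(p)\le Ce^{-cp^2}$. Here and below $C,c$ denote positive constants.

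A step function $n$ gives the ground state. The Fermi function

$$n(p)=\frac1{1+e^{\beta(p^2-\mu)}}\tag{7}$$

gives, in each $N$-particle sector, the canonical Gibbs state of the rods. The density concentrates at $\rho_0$, where

$$\rho_{\rm f}=\int\frac{dp}{2\pi}\,n(p),\qquad \sqrt K\equiv1-\rho_0a=\frac1{1+a\rho_{\rm f}} .$$

Let $\tau_y$ shift all position arguments by $y$, and set $L=\ell/\sqrt K$. Bulk expectation values are

$$\langle Y\rangle=\lim_{\ell\to\infty}\frac1L\int_0^Ldy\ {\rm tr}[\varrho\,\tau_yY].\tag{8}$$

On the one-particle space $L^2(\mathbb R)$ define

$$\Theta_j=\mathbb 1[\hat x+2t_jp<x_j],\qquad u_j=e^{i\varphi_j\Theta_j},\qquad U=u_1\cdots u_q .$$

For $\sum_j\varphi_j=0$, set

$$D(\boldsymbol\varphi;\mathbf x,\mathbf t)=\det\big[1+n(p)(U-1)\big],\qquad w(\mathbf m;\mathbf x,\mathbf t)=\int_0^{2\pi}\prod_{j=2}^q\frac{d\varphi_j}{2\pi}\,e^{-i\boldsymbol\varphi\cdot\mathbf m}D .\tag{9}$$

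These depend only on differences of the $x_j$ and of the $m_j$. Determinants of this type are familiar from string operators in free systems [12].

**Result 1.** *For all $q$, all positions and all times in any order, the limit (8) exists and*

$$\big\langle v(r_1,t_1)\cdots v(r_q,t_q)\big\rangle=\sqrt K\sum_{\mathbf m\in\mathbb Z^q,\ m_1=0}w(\mathbf m;\mathbf r-a\mathbf m,\mathbf t).\tag{10}$$

*The terms decay exponentially in $\max_j|m_j|$, and the sum is continuous in $\mathbf r$ and $\mathbf t$.*

### B. Derivation

We may set $r_1=0$ in Eq. (8), at a cost $O(1/L)$. Since $N$ is conserved and $N/\ell\to\rho_{\rm f}$ in mean, we may also replace the upper limit $L$ by $\ell+Na$.

Insert Eq. (4) for the first factor, with label $m$, and substitute $y=x+ma$. The variable $x$ then runs over $[0,\ell]$. Write the label of the $j$-th factor as $m+m_j$. The average becomes

$$\frac1L\int_0^\ell dx\sum_{\mathbf m:\,m_1=0}\ \sum_m{\rm tr}\Big[\varrho\prod_{j=1}^q\mathbb 1\big[\mathcal N(x+r_j-am_j,t_j)=m+m_j\big]\Big].\tag{11}$$

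Represent each indicator as a Fourier integral of $e^{i\varphi_j\mathcal N}$. The sum over $m$ imposes $\sum_j\varphi_j=0$. Each exponential is the second quantization $\Gamma(u_j)$ of the box version of $u_j$, and ${\rm tr}[\varrho\,\Gamma(U)]=\det[1+n(U-1)]$ [13]. Thus the sum over $m$ in Eq. (11) equals the box version $w_\ell$ of $w$.

Appendix A establishes two facts. First, $w_\ell\to w$ as the walls recede from $x$, and $w$ is continuous. Second, with $d=\max_{j,l}|x_j-x_l|$,

$$|w_\ell|\le1,\qquad |w_\ell|\le Ce^{-cd}\quad\text{for }d\ge2\max_{j,l}|r_j-r_l|.\tag{12}$$

These bounds are uniform in $\ell$ and $x$, and locally uniform in $\mathbf t$. Dominated convergence and $\ell/L=\sqrt K$ give Eq. (10).

### C. Momentum space

By Eq. (12), the series can be integrated term by term against Schwartz functions of $\mathbf r$. In the variables $x_j=r_j-am_j$, the sum over $\mathbf m$ becomes the Fourier series of $D$ at $\boldsymbol\varphi=a\mathbf k$. With Eq. (3), and $x_1=0$,

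$$\big\langle\hat\rho_{k_1}(t_1)\cdots\hat\rho_{k_q}(t_q)\big\rangle=2\pi\delta\Big(\sum_jk_j\Big)\sqrt K\prod_j\frac{-k_j}{2\sin(k_ja/2)}\int dx_2\cdots dx_q\,e^{i\mathbf k\cdot\mathbf x}D(a\mathbf k;\mathbf x,\mathbf t).\tag{13}$$

This is an identity of distributions on non-resonant momenta. For $q=2$ it is, up to conventions, the DSF formula of Ref. [4], which also contains a real-space series for that case.

## V. Out-of-time-order correlators

From now on the state is thermal, Eq. (7), with $0<\beta<\infty$ and any $\mu$. A *local observable* is a polynomial in the operators $v(r)$ at time zero. We write $A(r,t)$ for its space-time translate.

### A. Free independence

**Result 2.** *Let $\xi\in\mathbb R$, and let $A_1,\dots,A_q$ be local observables with $\langle A_b\rangle=0$. Then*

$$\lim_{t\to\infty}\big\langle A_1(\xi t,t)\,A_2(0,0)\,A_3(\xi t,t)\,A_4(0,0)\cdots\big\rangle=0 .\tag{14}$$

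*The same holds if the alternating product starts at $(0,0)$.*

This is asymptotic free independence of the two algebras. It fixes the limit of every mixed moment, by repeatedly subtracting expectation values. For example, $v$ has mean $\sqrt K$ and variance $\sqrt K(1-\sqrt K)$, so

$$\lim_{t\to\infty}\Big\langle\big|[v(\xi t,t),v(0,0)]\big|^2\Big\rangle=2K(1-\sqrt K)^2 .\tag{15}$$

The limit is positive and independent of the temperature and of the ray. For point particles the smeared density is a fermion bilinear, and its squared commutator tends to zero. An arbitrarily small rod length therefore changes the long-time behavior qualitatively.

### B. Decay exponent

We deduce Result 2 from a quantitative statement. Call $f(y)=\int\frac{dk}{2\pi}\hat f(k)e^{iky}$ a *filter* if $\hat f$ is smooth and has compact support containing no resonant momentum. Define $A[f]=\int f(y)\,\tau_yA\,dy$. By Eq. (3), density wave packets built from non-resonant momenta are of this form.

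The ray selects the rapidity $\lambda=\sqrt K\xi/2$, with filling $n_\lambda=n(\lambda)\in(0,1)$. To the $b$-th operator assign a unit vector

$$\mathbf e_b=(0,0,1)\ \text{ at time }0,\qquad \mathbf e_b=({\rm sech}\,\pi s,\,0,\,\tanh\pi s)\ \text{ at time }t .$$

With the Pauli matrices $\boldsymbol\sigma$, set

$$W_{\mathbf k}(s)=\prod_{b=1}^q e^{\frac i2ak_b\,\mathbf e_b\cdot\boldsymbol\sigma},\qquad \gamma(\mathbf k)=-\int_{\mathbb R}\frac{ds}{2\pi}\ln\Big[1-n_\lambda(1-n_\lambda)\big(2-{\rm tr}\,W_{\mathbf k}(s)\big)\Big].\tag{16}$$

**Result 3.** *Let $q\ge2$, let $A_b$ be local observables, and let $f_b$ be filters. Let $\gamma_*$ be the infimum of $\gamma(\mathbf k)$ over $k_b\in{\rm supp}\,\hat f_b$ with $\sum_bk_b=0$. Then $\gamma_*>0$, and for every $\gamma'<\gamma_*$*

$$\big\langle A_1[f_1](\xi t,t)\,A_2[f_2](0,0)\,A_3[f_3](\xi t,t)\cdots\big\rangle=O(t^{-\gamma'}).\tag{17}$$

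*The same holds if the product starts at $(0,0)$.*

Consider the usual OTOC, $q=4$. The behavior of $W$ at $s\to-\infty$ shows that $\gamma$ is infinite unless $k_3\equiv-k_1$ and $k_4\equiv-k_2$ modulo $2\pi/a$. In that case $W$ is a group commutator, and

$$2-{\rm tr}\,W=4\sin^2\frac{ak_1}2\,\sin^2\frac{ak_2}2\,{\rm sech}^2\pi s .$$

Using $\int_{\mathbb R}\ln(1-z^2{\rm sech}^2u)\,du=-2\arcsin^2z$, we find

$$\gamma=\frac1{\pi^2}\arcsin^2\!\Big(2\sqrt{n_\lambda(1-n_\lambda)}\,\Big|\sin\frac{ak_1}2\,\sin\frac{ak_2}2\Big|\Big).\tag{18}$$

The exponent vanishes at the Tonks–Girardeau-like momenta. Its largest value, $1/4$, equals the exponent observed for string operators of the critical Ising chain [11].

### C. Derivation

By multilinearity and a shift of the filters, we may take each $A_b$ to be a monomial whose first factor is $v(0)$. Constants drop out because $\hat f_b(0)=0$. We apply Eq. (10) to all factors.

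Let $z_b$ and $m_b$ be the coordinate and label of the first factor of $A_b$. Since $\mathcal N(x)$ is monotone, $w$ vanishes unless the other labels in $A_b$ differ from $m_b$ by bounded amounts. The correlator is therefore a finite sum of terms $\sqrt K\int d^{q-1}\zeta\,I(\boldsymbol\zeta)$, where $\zeta_b=z_b-z_1$ and

$$I(\boldsymbol\zeta)=\int dz_1\sum_{\mathbf m:\,m_1=0}w\prod_bf_b(y_b),\qquad y_b=z_b+am_b-R_b .\tag{19}$$

Here $R_b=\xi t$ for operators at time $t$, and $R_b=0$ otherwise. We fix a small $\epsilon>0$ and write $O(t^{-\infty})$ for decay faster than any power.

*Atypical positions.* Put $\nu_b=m_b-\rho_{\rm f}z_b$. Equation (19) implies

$$d_{bc}\equiv\big|z_b-z_c-\sqrt K(R_b-R_c)\big|=\sqrt K\,\big|(y_b-y_c)-a(\nu_b-\nu_c)\big| .\tag{20}$$

Let $\Lambda_{bc}=\ln t$ if $b$ and $c$ are at the same time, and $\Lambda_{bc}=t$ otherwise. Appendix B shows that for $|s|\le1$ and $t\ge2$,

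$$|w|\le C\exp\big[s(\nu_b-\nu_c)+Cs^2(\Lambda_{bc}+d_{bc})\big].\tag{21}$$

By Eq. (20), either $|y_b-y_c|\ge d_{bc}/2$ or $|\nu_b-\nu_c|\ge d_{bc}/2a$. In the first case the filters decay faster than any power of $d_{bc}$. In the second, optimizing over $s$ gives $|w|\le C\exp[-c\,d_{bc}^2/(\Lambda_{bc}+d_{bc})]$.

Call $\boldsymbol\zeta$ typical if $d_{bc}\le t^\epsilon$ for all equal-time pairs and $d_{bc}\le t^{1/2+\epsilon}$ for all other pairs. For atypical $\boldsymbol\zeta$, the integrand $I$ decays faster than any power of $t+\max d_{bc}$. The atypical region thus contributes $O(t^{-\infty})$. The typical region has volume $O(t^{1/2+(q-1)\epsilon})$.

*Typical positions.* Let $\Phi_b$ be the sum of the phases $\varphi_j$ within $A_b$. Inserting the Fourier integrals of the filters, the integral over $z_1$ imposes $\sum_bk_b=0$, and the sum over $\mathbf m$ sets $\Phi_b\equiv ak_b$ modulo $2\pi$. Hence

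$$|I(\boldsymbol\zeta)|\le C\int_{\sum k_b=0}d^{q-1}k\ \prod_b|\hat f_b(k_b)|\ \sup_{\boldsymbol\varphi:\ \Phi_b\equiv ak_b}|D| .\tag{22}$$

Let $\theta$ be the sum of the $\Phi_b$ at time $t$, and take $\gamma'<\gamma''<\gamma_*$. Appendix C shows that $\gamma_*>0$ and that, for small $\epsilon$ and uniformly in the typical region,

$$|D|=O(t^{-\infty})\quad\text{if }{\rm dist}(\theta,2\pi\mathbb Z)\ge t^{-1/2+\epsilon},\qquad |D|=O(t^{-\gamma''})\quad\text{always}.\tag{23}$$

The first estimate restricts the integral (22) to a set of measure $O(t^{-1/2+\epsilon})$. Multiplying by the typical volume gives $O(t^{-\gamma''+q\epsilon})$, which proves Result 3.

Appendix D shows that a centered local observable can be replaced by a filtered one inside the product, with an error that is arbitrarily small uniformly in $t$. This proves Result 2.

## VI. Conclusions

We have shown that density correlators of quantum hard rods of every order reduce to one determinant, of which the DSF is the two-operator case. The formula reveals an effect that two-point functions cannot detect. At positive temperature, this integrable gas makes local observables freely independent. Asymptotic free independence alone is therefore not a criterion for chaos.

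Several questions remain open. We proved Eq. (17) as an upper bound and have not shown that the exponent is attained. Result 2 gives no rate for unfiltered observables, and the vanishing of Eq. (18) at small momenta suggests that their decay is very slow. We took the thermodynamic limit with hard walls and have not proved that Eq. (6) has the same limit. It would also be interesting to know whether free independence holds in the Lieb–Liniger gas.

## References

[1] T. Nagamiya, Proc. Phys.-Math. Soc. Japan **22**, 705 (1940).
[2] M. Motta, E. Vitali, M. Rossi, D. E. Galli and G. Bertaina, Phys. Rev. A **94**, 043627 (2016).
[3] S. Kiedrzyński, E. Witkowska and M. Panfil, Phys. Rev. B **113**, 045401 (2026); arXiv:2509.02314.
[4] O. Gamayun and M. Panfil, arXiv:2601.15108.
[5] O. Gamayun, arXiv:2610.18750.
[6] D. Voiculescu, K. Dykema and A. Nica, *Free Random Variables* (AMS, 1992).
[7] M. Fava, J. Kurchan and S. Pappalardi, Phys. Rev. X **15**, 011031 (2025).
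[8] H. A. Camargo, Y. Fu, V. Jahnke, K. Pal and K.-Y. Kim, arXiv:2503.20338.
[9] H. J. Chen and J. Kudler-Flam, arXiv:2409.17226.
[10] F. Fritzsch and P. W. Claeys, arXiv:2506.11197.
[11] C.-J. Lin and O. I. Motrunich, Phys. Rev. B **97**, 144304 (2018).
[12] M. B. Zvonarev, V. V. Cheianov and T. Giamarchi, arXiv:0812.4059; for lattice OTOCs see Q.-W. Wang, arXiv:2202.06543.
[13] I. Klich, arXiv:cond-mat/0209642.
[14] H. J. Landau and H. Widom, J. Math. Anal. Appl. **77**, 469 (1980).
[15] A. Soshnikov, Russian Math. Surveys **55**, 923 (2000).

## Appendix A: Convergence of the determinants

We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert–Schmidt norms. Let $h=p^2$, in the box or on the line. Let $\Theta_x$ project on positions less than $x$, so that $\Theta_j=e^{it_jh}\Theta_{x_j}e^{-it_jh}$.

**Basic estimates.** For an even Schwartz function $F$, uniformly in $\ell\ge1$, $x$ and $x'$,

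$$\|[F(p),\Theta_x]\|_1\le C,\quad \|(\Theta_x-\Theta_{x'})F(p)\|_1\le C(1+|x-x'|),\quad \|(\Theta_x-\Theta_{x'})F(p)\|_2^2\le C|x-x'| .\tag{A1}$$

Indeed, in the box the kernel of $F(p)$ is $\sum_j[\check F(y-y'+2j\ell)-\check F(y+y'+2j\ell)]$, where $\check F$ is the inverse Fourier transform. Every argument has modulus at least $|y-y'|$. The kernel and its derivatives therefore decay faster than any power of $|y-y'|$, uniformly in $\ell$.

On a unit square, integrating the derivative writes a kernel as a rank-one operator plus a product of two Hilbert–Schmidt operators. Its trace norm is thus bounded by its $C^1$ norm. Summing over squares gives Eq. (A1). As the walls recede the image terms vanish, so these operators converge in trace norm.

Choose a Gaussian $\chi(p)$ with $n^{1/2}\le C\chi$. We have

$$\Theta_j\chi=\chi\Theta_{x_j}+e^{it_jh}[\Theta_{x_j},\chi e^{-it_jh}] .$$

By induction on the degree, for any polynomial $\mathcal P$,

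$$\big\|\mathcal P(\Theta_1,\dots,\Theta_q)\chi-\mathcal P(\Theta_{x_1},\dots,\Theta_{x_q})\chi\big\|_1\le C,\tag{A2}$$

uniformly in $\ell$ and $\mathbf x$, and locally uniformly in $\mathbf t$.

The operator $U$ is such a polynomial. Since $\sum_j\varphi_j=0$, the static version of $U-1$ is a linear combination of differences $\Theta_x-\Theta_{x'}$. Thus $(U-1)\chi$ is a finite sum of operators from Eq. (A1), multiplied by bounded operators. The latter converge strongly, together with their adjoints, as the walls recede. It follows that $(U-1)n$ converges in trace norm, so $w_\ell\to w$. The same decomposition gives continuity in $\mathbf x$ and $\mathbf t$.

**Contour shift.** Fix $j<l$ and $|s|\le1$. The determinant is entire and periodic in $\boldsymbol\varphi$, so in Eq. (9) we may shift $\varphi_j\to\varphi_j+is$ and $\varphi_l\to\varphi_l-is$. This produces a factor $e^{s(m_j-m_l)}$ and replaces $U$ by $UG$, where

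$$G=e^{-s\tilde\Theta_j}e^{s\tilde\Theta_l},\qquad \tilde\Theta_j=U_j^{-1}\Theta_jU_j,\qquad U_j=u_{j+1}\cdots u_q .$$

Put $\Delta=\tilde\Theta_j-\tilde\Theta_l$. Because the $\tilde\Theta$ are projections,

$$G-1=-(e^s-1)e^{-s\tilde\Theta_j}\Delta,\qquad \tilde\Theta_j\Delta+\Delta\tilde\Theta_j=\Delta+\Delta^2 .$$

Therefore

$$G^\dagger G-1=-2\Delta\sinh s+(2\cosh s-2)\Delta^2+|G-1|^2\le-2\Delta\sinh s+Cs^2\Delta^2 .$$

In the box $\Gamma(U)$ is unitary, and the Cauchy–Schwarz inequality gives

$$|{\rm tr}\,\varrho\,\Gamma(UG)|^2\le{\rm tr}\,\varrho\,\Gamma(G^\dagger G)\le\exp{\rm tr}\big[n(G^\dagger G-1)\big].$$

We conclude that

$$|w|\le\sup_{\boldsymbol\varphi\ \rm real}\exp\big[s(m_j-m_l)-E\sinh s+Cs^2V\big],\qquad E={\rm tr}(\Delta n),\quad V=\|\Delta n^{1/2}\|_2^2 .\tag{A3}$$

The bound is invariant under $(j,l,s)\to(l,j,-s)$, so it holds for every pair. It passes to the line by trace-norm convergence.

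Now choose $j,l$ with $x_j-x_l=d$. Equations (A1) and (A2) give $E\ge-C$ and $V\le C(1+d)$. For $d\ge2\max|r_j-r_l|$ we have $m_j-m_l\le-d/2a$. A small fixed $s>0$ then yields the second bound in Eq. (12). The first follows from the unitarity of $\Gamma(U)$.

## Appendix B: Concentration of the labels

We estimate $E$ and $V$ uniformly in $t\ge2$, with all $t_j\in\{0,t\}$. In the thermal state $n$ and $\chi=n^{1/2}$ are Schwartz functions that commute with the evolution. By Eq. (A1), their commutators with each $u_j$ have trace norm bounded uniformly in $t$.

In the box this gives

$${\rm tr}(n\tilde\Theta_j)={\rm tr}(U_jnU_j^{-1}\Theta_j)={\rm tr}(n\Theta_{x_j})+O(1).$$

In the limit, $E=\rho_{\rm f}(x_j-x_l)+O(1)$.

To estimate $V$ on the line, expand $\tilde\Theta_j-\Theta_j=U_j^{-1}[\Theta_j,U_j]$ and commute $\chi$ through the $u_i$. We obtain

$$\|(\tilde\Theta_j-\Theta_j)\chi\|_2\le C+C\sum_i\|[\Theta_j,\Theta_i]\chi\|_2 .$$

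Only pairs at different times contribute. Let $g$ be a smooth step, equal to $1$ below $-1$ and to $0$ above $1$. Put $S_j=g(\hat x+2t_jp-x_j)$. The operators $(\Theta_j-S_j)\chi$ and $[S_j,\chi]$ have bounded Hilbert–Schmidt norms, so we may replace $\Theta$ by $S$.

The arguments of $S_j$ and $S_i$ have commutator $\pm2it$. The Weyl relations and Plancherel's theorem give

$$\|[S_j,S_i]\|_2^2=\frac Ct\iint d\alpha\,d\alpha'\,|\hat g(\alpha)|^2|\hat g(\alpha')|^2\sin^2(t\alpha\alpha').$$

Since $|\hat g(\alpha)|\le C|\alpha|^{-1}(1+|\alpha|)^{-1}$ for $\alpha\ne0$, the integral over $\alpha'$ is at most $C\min(t|\alpha|,t^2\alpha^2)$. Hence

$$\|[S_j,S_i]\|_2^2\le C\int\frac{\min(|\alpha|^{-1},t)}{(1+|\alpha|)^2}\,d\alpha\le C\ln t .$$

It remains to bound $\|(\Theta_j-\Theta_l)\chi\|_2^2$. At equal times it is at most $C|x_j-x_l|$. At different times it is at most $C(t+|x_j-x_l|)$, because for $F=\chi e^{-itp^2}$

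$$\|[F(p),\Theta_x]\|_2^2=\int|y||\check F(y)|^2dy\le C\|F\|_{L^2}\|F'\|_{L^2}\le Ct .$$

Apply these estimates to the first factors of $A_b$ and $A_c$. They give $V\le C(\Lambda_{bc}+d_{bc})$. Inserting $E$ and $V$ in Eq. (A3), with $\sinh s=s+O(s^3)$, proves Eq. (21).

## Appendix C: Computation of the decay exponent

For real phases, $D=\det\mathcal M$ with $\mathcal M=1-n+n^{1/2}Un^{1/2}$. This operator is the compression of the unitary $1\oplus U$ by the isometry $\psi\mapsto((1-n)^{1/2}\psi,\,n^{1/2}\psi)$, so it is a contraction. Fischer's inequality for positive operators then gives, for mutually orthogonal finite-dimensional subspaces $\mathcal E_i$,

$$|D|^2\le\prod_i\det\nolimits_{\mathcal E_i}(\mathcal M^\dagger\mathcal M),\tag{C1}$$

where each determinant is that of the compression to $\mathcal E_i$.

In the typical region we choose the origin so that the points $x_j$ at time $0$ lie within $Ct^\epsilon$ of $0$. The points at time $t$ lie within $Ct^\epsilon$ of some $X$ with $|X-2\lambda t|\le t^{1/2+\epsilon}$.

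**First estimate.** Take a smooth function $\eta$ supported in $(1,3)$ with $\sum_{l\in\mathbb Z}|\eta(p+l)|^2=1$. The wave packets

$$\psi_y(p)=\eta(p-\lambda)e^{-iyp},\qquad y\in2\pi\mathbb Z\cap[-t,-t/2],$$

are orthonormal. At time $0$ they are localized at positions below $-t/2$, and at time $t$ at positions above $2\lambda t+t$.

By non-stationary phase, up to $O(t^{-\infty})$, $\Theta_j$ acts on $n^{1/2}\psi_y$ as $1$ if $t_j=0$ and as $0$ if $t_j=t$. Thus $U$ acts as $e^{-i\theta}$, and

$$\|\mathcal M\psi_y\|^2=1-4\sin^2(\theta/2)\,\langle\psi_y|n(1-n)|\psi_y\rangle+O(t^{-\infty}).$$

There are at least $ct$ packets, and the matrix element is a fixed positive number. Equation (C1) gives the first estimate in Eq. (23).

**Second estimate.** Put $\lambda'=X/2t$. Conjugate by $e^{i\lambda'\hat x-i\hat x^2/4t}$, and then dilate by a factor $R$. The operators transform as

$$\Theta_j\to\mathbb 1[\hat x<x_j/R]\ \ (t_j=0),\qquad \Theta_j\to\mathbb 1[p<R(x_j-X)/2t]\ \ (t_j=t),$$

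$$n\to n\big(\lambda'+p/R-R\hat x/2t\big).$$

Uniformly for $t^{2\epsilon}\le R\le t^{1-2\epsilon}$, they converge strongly to $\mathbb 1[\hat x<0]$, $\mathbb 1[p<0]$ and $n_\lambda$. All factors within one $A_b$ merge into a single factor with phase $\Phi_b\equiv ak_b$.

Both limiting projections commute with dilations, which is the familiar source of logarithms in time-frequency problems [14]. Write $x=\mp e^u$ on the two half-lines and Fourier transform in $u$, with conjugate variable $s$. The kernel of $\mathbb 1[p<0]$ is $\frac12\delta(x-x')+{\rm p.v.}\,[2\pi i(x-x')]^{-1}$, and

$${\rm p.v.}\!\int\frac{e^{-isu}du}{2\sinh(u/2)}=-i\pi\tanh\pi s,\qquad\int\frac{e^{-isu}du}{2\cosh(u/2)}=\pi\,{\rm sech}\,\pi s .$$

After a constant change of phase, the two projections become the matrices $\frac12(1+\mathbf e_b\cdot\boldsymbol\sigma)$ of Section V B. Since $\sum_bk_b=0$, the limit of $\mathcal M$ is multiplication by $M(s)=1-n_\lambda+n_\lambda W_{\mathbf k}(s)$. As $W_{\mathbf k}\in SU(2)$,

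$$\det M(s)=1-n_\lambda(1-n_\lambda)\big(2-{\rm tr}\,W_{\mathbf k}(s)\big)\in[0,1].$$

Fix $S,\delta>0$ and a large $J$. For each $s_l=2\pi l/J$ with $|s_l|\le S$, take the two functions $J^{-1/2}|x|^{-1/2+is_l}$ supported on $1\le\pm x\le e^J$. Dilate them by $R=t^{2\epsilon}e^{iJ}$, with integer $i\ge0$ and $R\le t^{1-2\epsilon}$. This gives mutually orthogonal two-dimensional subspaces, with $(1-4\epsilon)J^{-1}\ln t+O(1)$ values of $i$.

As $t\to\infty$, the compression of $\mathcal M^\dagger\mathcal M$ to each subspace tends to the average of $M^\dagger M$ against a Fejér kernel of width $1/J$ centered at $s_l$. The symbol is uniformly continuous in $s$. For large $J$ and $t$, the determinant of the compression is therefore at most $\min\{1,\det^2M(s_l)+\delta\}$.

Insert these bounds in Eq. (C1). The sum over $l$ is a Riemann sum, and taking $J\to\infty$ after $t\to\infty$ gives, uniformly in $\mathbf k$ and in the typical region,

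$$\frac{\ln|D|}{\ln t}\le-(1-4\epsilon)\gamma_{S,\delta}(\mathbf k)+o(1),\qquad \gamma_{S,\delta}=-\int_{-S}^S\frac{ds}{4\pi}\ln\min\{1,{\det}^2M+\delta\}.$$

The functions $\gamma_{S,\delta}$ are continuous and increase to $\gamma$ as $S\to\infty$ and $\delta\to0$. The admissible momenta form a compact set, so their minima increase to $\gamma_*$. This proves the second estimate in Eq. (23).

**Positivity.** The function $\gamma$ is lower semicontinuous, and it vanishes only if ${\rm tr}\,W_{\mathbf k}\equiv2$. It suffices to exclude this for admissible $\mathbf k$.

Let $\alpha\in(0,\pi)$ be the angle between the two axes $\mathbf e_b$. For even $q$, ${\rm tr}\,W_{\mathbf k}$ is a trigonometric polynomial in $\alpha$ with top term $\pm2\cos(q\alpha/2)\prod_b\sin(ak_b/2)$. This term is nonzero, so the trace is not constant.

For odd $q$, use cyclicity to merge the first and last factors. If the merged momentum is non-resonant, the even case applies. Otherwise the merged factor is $\pm1$, and we repeat with $q-2$ factors. The process cannot end at a single factor, because $\sum_bk_b=0$ would make its momentum resonant. Hence $\gamma_*>0$.

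## Appendix D: Removal of the filters

Put $\|Z\|_*^2=\langle Z^\dagger Z\rangle$. This seminorm is invariant under space-time translations. We write $\|Z\|$ for the supremum of the operator norm over boxes and shifts.

**No weight at resonant momenta.** Let $A$ be a monomial containing the factor $v(0)$. At equal times, Eq. (10) says that $\langle A\rangle=\sqrt K\,\mathbb E[A]$. Here the expectation is over the determinantal point process with kernel $\check n(x-x')$, and the voids are placed at

$$r(x)=x+a\big(\mathcal N(x)-\mathcal N(0)\big).$$

Translation-invariant determinantal processes are mixing [15, Theorem 7]. In particular, $r(X)/X\to1/\sqrt K$ almost surely.

The function $\tau_yA$ vanishes unless $y=r(x)$ for some $x$. There it equals $A$ evaluated on the process shifted by $x$, which we call $A_x$. For resonant $\kappa$ we have $e^{i\kappa r(x)}=e^{i\kappa x}$, so

$$\int_0^{r(X)}e^{i\kappa y}\,\tau_yA\,dy=\int_0^Xe^{i\kappa x}A_x\,dx .$$

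By mixing and the mean ergodic theorem, the right side divided by $X$ tends to $\delta_{\kappa,0}\mathbb E[A]$. Multiplying by $A$ and averaging, we obtain

$$\lim_{Y\to\infty}\frac1Y\int_0^Ye^{i\kappa y}\langle A\,\tau_yA\rangle\,dy=\delta_{\kappa,0}\langle A\rangle^2 .$$

Thus the spectral measure of $A-\langle A\rangle$ under translations has no atom at a resonant momentum. By linearity, the same holds for the spectral measure $\mu_A$ of every centered local observable $A$.

Let $0\le\phi\le1$ be a smooth even bump equal to $1$ near $0$. For small $\delta$ define the filter

$$\hat f_\delta(k)=\phi(\delta k)\Big[1-\sum_{l\in\mathbb Z}\phi\Big(\frac{k-2\pi l/a}{\delta}\Big)\Big].$$

By Poisson summation, the bracket is the Fourier transform of a measure on $a\mathbb Z$ whose total variation stays bounded as $\delta\to0$. Hence $\|f_\delta\|_{L^1}\le C$. For centered $A$, dominated convergence gives

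$$\|A[f_\delta]\|\le C\|A\|,\qquad \|A-A[f_\delta]\|_*^2=\int|1-\hat f_\delta|^2d\mu_A\to0 .\tag{D1}$$

**Uniformity in time.** Fix local observables $B_1,\dots,B_j$. We claim that for every $\varepsilon>0$ there is $C_\varepsilon$ such that

$$\|ZB_1\cdots B_j\|_*\le\varepsilon\|Z\|+C_\varepsilon\|Z\|_*\tag{D2}$$

for all filtered or unfiltered observables $Z$, their linear combinations, and all space-time translates of the factors.

We use the standard Gaussian smoothing in a thermal state. Let $B^\sigma$ be the average of $B(t)$ over a Gaussian of width $\sigma$. In the box, $B$ conserves $N$, and shifting the time contour by $i\beta/2$ gives

$$B^\sigma\varrho^{1/2}=\varrho^{1/2}B',\qquad \|B'\|\le e^{\beta^2/8\sigma^2}\|B\| .$$

The quantity $\|Z\|_*^2$ is the limit of the position average of $\|\tau_y(Z)\varrho^{1/2}\|_2^2$. Therefore

$$\|ZB_1\cdots B_j\|_*\le\|ZB_1\cdots B_{j-1}\|\,\|B_j-B_j^\sigma\|_*+e^{\beta^2/8\sigma^2}\|B_j\|\,\|ZB_1\cdots B_{j-1}\|_* .$$

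By the continuity in Result 1, $\|B_j-B_j^\sigma\|_*\to0$ as $\sigma\to0$, at a rate independent of translations. Choose $\sigma$ so that the first term is at most $\varepsilon\|Z\|/2$. Induction on $j$, applied to the second term, proves Eq. (D2).

**Conclusion of the proof.** In Eq. (14), replace $A_b$ by $A_b[f_\delta]$ one factor at a time, from left to right. By the Cauchy–Schwarz inequality and Eqs. (D1) and (D2), the total error is at most

$$C\varepsilon+C\,C_\varepsilon\max_b\|A_b-A_b[f_\delta]\|_* ,$$

uniformly in $t$. The fully filtered product tends to zero by Result 3. Taking $t\to\infty$, then $\delta\to0$, and then $\varepsilon\to0$ proves Eq. (14).
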